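\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\R}{\mathrm R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
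\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\DS}{DS}

\begin{document}

\title[Projective functors for $\mathfrak{gl}(m|n)$]{Projective functors and a Bernstein--Gelfand theorem for $\mathfrak{gl}(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bernstein--Gelfand classification of projective functors to the integral category $\cO$ of the Lie superalgebra $\gl(m|n)$, with no restriction on atypicality. The functors which we classify are the direct summands of tensoring with mixed tensor powers of the natural module. The indecomposable ones are indexed by an integer $0\le k\le\min(m,n)$ together with a Weyl group orbit of pairs of weights of $\gl(m-k|n-k)$, and the Duflo--Serganova functor lowers $k$ by one. We prove that each of these functors is determined by the characters of its values on dominant Verma modules. We also show that the indecomposable functors give a basis of the image of the idempotented enveloping algebra of $\gl(\infty)$ acting on a mixed tensor space.
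\end{abstract}

\maketitle

\section{Introduction}

Tensoring with finite-dimensional modules is among the most effective tools for studying infinite-dimensional representations. For a reductive Lie algebra, its effect is described by the 1980 theorem of Bernstein and Gelfand \cite{BG} on projective functors, which are the direct summands of the functors $T\otimes-$ with $T$ finite dimensional. In the integral case the indecomposable projective functors are indexed by Weyl group orbits of pairs of weights, and a projective functor is determined by its action on the Grothendieck group of category $\cO$. The proof evaluates a functor on a dominant Verma module, which is projective.

For Lie superalgebras this method applies to functors defined on a sufficiently generic typical block, by the work of Gorelik \cite{Go} and of Mazorchuk and Miemietz \cite[Theorem 5.1]{MM}; see also \cite{C}. An atypical block has infinitely many simple objects and no projective Verma module, and to our knowledge no classification was available for functors between such blocks. Yet these functors are central to the theory of $\gl(m|n)$. Brundan \cite{B1} showed that the translation functors obtained from the natural module $V$ and its dual induce an action of $\gl(\infty)$, and they underlie the results of Brundan and Stroppel \cite{BS} and of Brundan, Losev and Webster \cite{BLW}.

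Several neighboring classification problems have been solved. Comes and Wilson \cite{CW} classified the indecomposable summands of the modules $V^{\otimes p}\otimes (V^*)^{\otimes q}$. Webster \cite{W} identified the indecomposable $1$-morphisms of categorified quantum groups of finite simply laced type with the canonical basis. For regular blocks of parabolic category $\cO$ in type $A$, projective functors were classified by Stroppel \cite{St} for maximal parabolic subalgebras and by Kildetoft and Mazorchuk \cite{KM} in general. Outside type $A$, an indecomposable functor can decompose on a parabolic category \cite{St}. Indecomposability on a given category is therefore a separate issue in each case.

The aim of this paper is to prove the analogue of the Bernstein--Gelfand theorem for the whole integral category $\cO$ of $\gl(m|n)$. One must first restrict the class of modules $T$, since for arbitrary $T$ the problem is wild and the functors are not determined by characters (Remark~\ref{rem:wild}). We take $T$ to be a direct sum of modules $V^{\otimes p}\otimes (V^*)^{\otimes q}$, and call the resulting projective functors \emph{tensorial}. They include all summands of compositions of translation functors, and all summands of tensoring with a projective finite-dimensional module. For $n=0$ they are all projective functors on the integral category $\cO$.

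In Section~\ref{sec:bounded}, we study projective functors which annihilate all but finitely many simple modules. Here $T$ may be arbitrary. We show that such a functor sends a suitably extreme dominant Verma module to a projective module, although that Verma module need not be projective. A transfer from the even subalgebra, in the manner of Higman's criterion for finite groups, then produces enough natural transformations to classify these functors by pairs of weights, see Theorem~\ref{thm:bounded}.

In Section~\ref{sec:tensorial}, we show that the Duflo--Serganova functor \cite{DS} matches the remaining indecomposable tensorial functors with all indecomposable tensorial functors for $\gl(m-1|n-1)$. This is analogous to Brou\'e's parametrization of $p$-permutation modules by the Brauer construction \cite{Bro}. It yields the classification, and the fact that tensorial functors are determined by characters, see Theorem~\ref{thm:main}. Hoyt, Penkov and Serganova \cite{HPS} deduce finiteness of support in the Grothendieck group from an annihilator condition for $\mathfrak{sl}(\infty)$; Lemma~\ref{lem:window} is an argument of this kind for functors. They also prove that the Duflo--Serganova functor preserves category $\cO$ and commutes with translation functors. Theorem~\ref{thm:DS} uses the first statement and extends the second to all tensorial functors.

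Finally, we prove in Theorem~\ref{thm:ring} that the indecomposable tensorial functors give a basis, with nonnegative structure constants, of the infinite-rank version of the rational Schur algebra of Dipper and Doty \cite{DD}.

\section{Projective functors on category $\cO$ for $\gl(m|n)$}\label{sec:bounded}

\subsection{Preliminaries}

Let $\fg=\gl(m|n)$ over $\CC$, where $m,n\ge0$, with its usual grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. We use the diagonal Cartan subalgebra $\fh$ and the upper triangular Borel subalgebra. The lattice $\Phi=\ZZ^{m+n}$ of integral weights has the standard basis $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$.

We denote by $\cO=\cO_{m|n}$ the category of $\fg$-supermodules which belong to the BGG category over $\fg_0$, have weights in $\Phi$, and whose $\lambda$-weight space has parity $\lambda_{m+1}+\dots+\lambda_{m+n}$. Without the parity condition one obtains $\cO\oplus\Pi\cO$, where $\Pi$ is the parity shift. The objects of $\cO$ have finite length, and its morphism spaces are finite dimensional. We write $L(\lambda)$, $M(\lambda)$, $M(\lambda)^\vee$ and $P(\lambda)$ for the simple, Verma, dual Verma and indecomposable projective modules. The corresponding category and modules for $\fg_0$ carry a superscript $0$. General references are \cite{B1,B2} for $\cO$ and \cite{H} for $\cO^0$.

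We write a weight $\lambda$ as $(a|b)$, where
\[
a_i=\lambda_i+1-i\quad(1\le i\le m),\qquad b_j=j-m-\lambda_{m+j}\quad(1\le j\le n).
\]
These integers are the \emph{entries} of $\lambda$. The dot action of $W=S_m\times S_n$ permutes the $a_i$ and the $b_j$. The weight $\lambda$ is \emph{dominant} if $a_1\ge\dots\ge a_m$ and $b_1\le\dots\le b_n$.

The \emph{degree} of $\lambda$ is $\deg\lambda:=\lambda_1+\dots+\lambda_m$. Each $M\in\cO$ is the direct sum of finitely many $\fg_0$-submodules $M_d$, spanned by the weight vectors of degree $d$, and $\fg_{\pm1}M_d\subset M_{d\pm1}$. The component of highest degree of $L(\mu)$ is $L^0(\mu)$.

Let $s\in W$ be a simple reflection. A module is \emph{$s$-finite} if the corresponding subalgebra $\mathfrak{sl}(2)$ acts on it locally finitely. This property passes to subquotients and to tensor products with finite-dimensional modules. Hence $L(\mu)$ is $s$-finite if and only if $L^0(\mu)$ is, that is, if and only if $s\cdot\mu<\mu$. A pair $(\lambda,\mu)\in\Phi\times\Phi$ is \emph{proper} if $\lambda$ is dominant and $L(\mu)$ is not $s$-finite for any simple reflection $s$ with $s\cdot\lambda=\lambda$. Each $W$-orbit in $\Phi\times\Phi$ contains exactly one proper pair.

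We need the following classical facts about a dominant weight $\lambda$, see \cite[Theorems 3.3 and 3.5]{BG} and \cite[Chapters 3, 4 and 10]{H}. Here $E$ and $E_1$ denote finite-dimensional modules in $\cO^0$.
\begin{enumerate}
\item[(BG1)] The module $M^0(\lambda)$ is projective and contains $M^0(w\cdot\lambda)$ for all $w\in W$.
\item[(BG2)] Every homomorphism $E\otimes M^0(\lambda)\to E_1\otimes M^0(\lambda)$ is given by an element of $(\Hom_\CC(E,E_1)\otimes U(\fg_0))^{\fg_0}$.
\item[(BG3)] If $(\lambda,\nu)$ is proper, then some functor $E\otimes-$ on $\cO^0$ has a direct summand $\vartheta_{\lambda,\nu}$ with $\vartheta_{\lambda,\nu}M^0(\lambda)\cong P^0(\nu)$.
\end{enumerate}
After composing with a block projection, we may assume that all values of $\vartheta_{\lambda,\nu}$ are concentrated in degree $\deg\nu$.

The restriction functor $\Res$ from $\fg$ to $\fg_0$ has a left adjoint $\Ind$ and a right adjoint $\Coind$. They are isomorphic, because the top exterior power of $\fg_{-1}\oplus\fg_1$ is trivial \cite[Theorem 2.2]{BF}. Consequently, if $Q\in\cO^0$ is projective and $Y$ is a direct summand of $\Ind Q$, then $Y$ is projective, and homomorphisms into $Y$ extend along every monomorphism which splits over $\fg_0$.

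\begin{lem}\label{lem:bottom}
Let $\mu\in\Phi$.
\begin{enumerate}
\item The component of lowest degree of $L(\mu)$ is a simple module $L^0(\mu^-)$. The map $\mu\mapsto\mu^-$ is injective, and $(\lambda,\mu)$ is proper if and only if $(\lambda,\mu^-)$ is proper.
\item The module $P(\mu)$ is a direct summand of $\Ind P^0(\mu^-)$. Its component of highest degree is $\Lambda^{mn}\fg_1\otimes P^0(\mu^-)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nonzero $\fg_0$-submodule $N$ of the lowest component is annihilated by $\fg_{-1}$. Thus $L(\mu)=U(\fg_1)N$, and $N$ is the whole component. So this component is simple, and $L(\mu)$ is the unique simple quotient of $U(\fg)\otimes_{U(\fg_0\oplus\fg_{-1})}L^0(\mu^-)$. This gives injectivity, and shows that $L(\mu)$ is $s$-finite if and only if $L^0(\mu^-)$ is.

(2) The multiplicity of $P(\kappa)$ in $\Ind P^0(\mu^-)$ is $[\Res L(\kappa):L^0(\mu^-)]$. It equals $1$ for $\kappa=\mu$. If it is nonzero and $\kappa\ne\mu$, then $\deg\kappa^-<\deg\mu^-$ by (1). Such a module $P(\kappa)$ is a summand of $\Ind P^0(\kappa^-)$, so it vanishes in degree $\deg\mu^-+mn$. Hence the highest component of $\Ind P^0(\mu^-)$ lies in $P(\mu)$.
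\end{proof}

\subsection{Projective functors and their matrices}

\begin{defn}
A \emph{projective functor} is an endofunctor of $\cO$ isomorphic to a direct summand of $T\otimes-$ for some finite-dimensional $T\in\cO$. It is \emph{tensorial} if $T$ can be taken to be a \emph{mixed tensor module}, that is, a finite direct sum of modules $V^{\otimes p}\otimes(V^*)^{\otimes q}$. It is \emph{bounded} if it annihilates all but finitely many simple modules.
\end{defn}

Projective functors are exact. Since $V$ is a faithful representation of $GL(m|n)$, every finite-dimensional module in $\cO$ is a subquotient of a mixed tensor module. For finite-dimensional $E\in\cO^0$, the module $\Ind E$ is both projective and injective among the finite-dimensional modules in $\cO$. It is therefore a direct summand of a mixed tensor module, and the functor
\begin{equation}\label{eq:indE}
\Ind(E\otimes\Res-)\cong(\Ind E)\otimes-
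\end{equation}
is tensorial.

Let $\bT=\bT_{m|n}$ be the span of the classes $[M(\lambda)]$ in the complexified Grothendieck group of $\cO$. We give it the symmetric bilinear form for which these classes are orthonormal. Modules with a Verma flag are closed under tensoring with finite-dimensional modules and under direct summands, and so are modules with a dual Verma flag. Hence a projective functor $F$ induces an operator $[F]$ on $\bT$, which we call its \emph{matrix}.

\begin{lem}\label{lem:matrix}
Let $F$ be a projective functor.
\begin{enumerate}
\item $F$ has a right adjoint $F^*$, which is a projective functor, and $[F^*]=[F]^t$.
\item The operator $[F]$ commutes with $W$.
\item The characters of $FM(\lambda)$ for dominant $\lambda$ determine the character of $FM$ for every $M\in\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $F$ is the image of an idempotent endomorphism of $T\otimes-$. By adjunction this gives an idempotent endomorphism of $T^*\otimes-$, whose image is $F^*$. The dimension of
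\[
\Hom(FM(\lambda),M(\mu)^\vee)\cong\Hom(M(\lambda),F^*M(\mu)^\vee)
\]
equals both the $(\mu,\lambda)$ coefficient of $[F]$ and the $(\lambda,\mu)$ coefficient of $[F^*]$.

(2) Let $s$ be a simple reflection. The $(-1)$-eigenspace of $s$ in $\bT$ is spanned by the classes of the $s$-finite modules $M(\kappa)/M(s\cdot\kappa)$ with $s\cdot\kappa<\kappa$. Conversely, if the class of an $s$-finite module lies in $\bT$, then it lies in this eigenspace, because the character of the module is $s$-invariant. Both $F$ and $F^*$ preserve $s$-finiteness. So $[F]$ preserves the $(-1)$-eigenspace and its orthogonal complement, which is the $1$-eigenspace.

(3) By (2), the given characters determine $[F]$. The class of the module $U(\fg)\otimes_{U(\fg_0\oplus\fg_1)}L^0(\mu)$ lies in $\bT$, and it differs from $[L(\mu)]$ by classes $[L(\kappa)]$ with $\deg\kappa<\deg\mu$. By iteration, for every $d$ the class $[M]$ is congruent to an element of $\bT$ modulo classes $[L(\kappa)]$ with $\deg\kappa<d$. Since $F$ raises degrees by a bounded amount, the claim follows as $d\to-\infty$.
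\end{proof}

\subsection{The algebras $\cN(T)$ and $\cA(T)$}

For finite-dimensional $T\in\cO$, let $\cN(T)$ be the algebra of natural endomorphisms of the functor $T\otimes-$ on $\cO$. It is the inverse limit of its images in the finite-dimensional algebras $\End(T\otimes M)$, $M\in\cO$, and so it is a pseudocompact algebra. By a simple module over a pseudocompact algebra we always mean one with open annihilator. Such a module is finite dimensional.

\begin{lem}\label{lem:KS}
Let $T\in\cO$ be finite dimensional.
\begin{enumerate}
\item Every summand of $T\otimes-$ is a direct sum of indecomposable functors with local endomorphism algebras. Only finitely many of them are nonzero on any given module.
\item If $F=\im e$ is indecomposable, where $e\in\cN(T)$ is an idempotent, then there is a unique simple $\cN(T)$-module $S_F$ with $eS_F\ne0$. The map $F\mapsto S_F$ is a bijection on isomorphism classes. For any idempotent $f$, the multiplicity of $F$ in $\im f$ is $\dim fS_F$.
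\item If $F$ is indecomposable and $FM\ne0$, then the action of $\eta\in\cN(T)$ on $S_F$ depends only on $\eta_M$.
\end{enumerate}
\end{lem}

\begin{proof}
In a pseudocompact algebra, every idempotent is the sum of a summable family of orthogonal primitive idempotents. The corner algebra of a primitive idempotent is local, and equivalence classes of primitive idempotents correspond to simple modules \cite[Chapter IV, \S3]{Ga}. This gives (1) and (2). For (3), choose a projective module $P$ with $\Hom(P,FM)\ne0$. Then $e$ acts nontrivially on $\Hom(P,T\otimes M)$, so $S_F$ is a composition factor of this $\cN(T)$-module.
\end{proof}

We call an endomorphism of $T\otimes-$ \emph{global} if it is given by an even element of $(\End_\CC(T)\otimes U(\fg))^{\fg}$. Evaluation on the regular module shows that these are exactly the even endomorphisms which are defined on all $\fg$-supermodules and are natural with respect to all homogeneous homomorphisms, with the usual sign rule. Let $\cA(T)$ be the closure in $\cN(T)$ of the subalgebra of global endomorphisms. Thus $\eta\in\cA(T)$ if and only if, for each $M\in\cO$, the map $\eta_M$ is the value of some global endomorphism.

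\subsection{The classification of bounded projective functors}

In this section, $T$ is an arbitrary finite-dimensional module in $\cO$. We say that a projective functor \emph{vanishes below $d$} if it annihilates $L(\kappa)$ whenever $\deg\kappa<d$.

Let $\lambda$ be dominant of degree $d$. The modules
\[
M(\lambda)\qquad\text{and}\qquad K_\lambda:=\Hom_{U(\fg_0\oplus\fg_{-1})}(U(\fg),M^0(\lambda))
\]
both have highest component $M^0(\lambda)$, in degree $d$. Let $X_\lambda$ be the image of the homomorphism $M(\lambda)\to K_\lambda$ which is the identity in that degree.

Let $C_\lambda:\cO\to\cO^0$ be restriction followed by projection onto the generalized central character of $M^0(\lambda)$. Its values are concentrated in degree $d$. Hence $C_\lambda X_\lambda=M^0(\lambda)$, and
\begin{equation}\label{eq:CX}
C_\lambda X_\kappa=0\quad\text{for dominant }\kappa\ne\lambda\text{ with }\deg\kappa\le d.
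\end{equation}
If $L$ is simple and $C_\lambda L\ne0$, then $L$ is a quotient of some $\Ind P^0(w\cdot\lambda)$. So $C_\lambda$ annihilates all but finitely many simple modules. We set
\[
\cA_\lambda(T):=\{\eta\in\cA(T)\mid\eta_M=0\text{ whenever }C_\lambda M=0\}.
\]

\begin{lem}\label{lem:transfer}
Let $F$ be a summand of $T\otimes-$ which vanishes below $d=\deg\lambda$, and put $X=X_\lambda$.
\begin{enumerate}
\item The natural maps $FM(\lambda)\to FX\to FK_\lambda$ are isomorphisms, and $FX$ is a summand of $\Ind Q$ for a projective $Q\in\cO^0$.
\item For every natural transformation $\gamma:T\otimes-\to F$ and every homomorphism $\beta:FX\to T\otimes X$, there exists $\eta\in\cA_\lambda(T)$ with $\eta_X=\beta\circ\gamma_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=M^0(\lambda)$.

(1) The kernel of $M(\lambda)\to X$ and the cokernel of $X\to K_\lambda$ lie in degrees less than $d$, so $F$ annihilates them. The $\fg_0$-module $N_1:=\Lambda^{mn}\fg_{-1}\otimes N$ is projective by (BG1), and the highest component of $\Ind N_1$ is $\Lambda^{mn}\fg_1\otimes N_1\cong N$. We obtain a map $M(\lambda)\to\Ind N_1$ whose kernel and cokernel also lie in degrees less than $d$. Thus $FX\cong F\Ind N_1$, which is a summand of $T\otimes\Ind N_1\cong\Ind(T\otimes N_1)$.

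(2) For $M\in\cO$, adjunction gives natural maps
\[
\iota_M:M\to\Coind C_\lambda M,\qquad \pi_M:\Ind C_\lambda M\to M.
\]
The map $\iota_X$ is the composition of the inclusions $X\subset K_\lambda\subset\Coind N$. The second inclusion splits over $\fg_0$ by the PBW theorem. By naturality, $\gamma_X$ extends to the map
\[
\gamma_{K_\lambda}:T\otimes K_\lambda\to FK_\lambda\cong FX.
\]
By (1) it extends further to $\tilde\gamma:T\otimes\Coind N\to FX$. Since $\pi_X$ is surjective and $FX$ is projective, $\beta$ lifts to $\tilde\beta:FX\to T\otimes\Ind N$. Therefore
\[
\beta\circ\gamma_X=(1\otimes\pi_X)\circ\tilde\beta\tilde\gamma\circ(1\otimes\iota_X).
\]

For $\fg_0$-supermodules $Y_1,Y_2$, the isomorphism $\Coind\cong\Ind$ and the PBW theorem give a natural isomorphism
\begin{multline*}
\Hom_\fg(T\otimes\Coind Y_1,\,T\otimes\Ind Y_2)\\
\cong\Hom_{\fg_0}(T\otimes Y_1,\,T\otimes\Lambda(\fg_{-1}\oplus\fg_1)\otimes Y_2).
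\end{multline*}
By (BG2), $\tilde\beta\tilde\gamma$ is thus the value at $N$ of a natural transformation $\zeta:T\otimes\Coind(-)\to T\otimes\Ind(-)$ defined on all $\fg_0$-supermodules. Set
\[
\eta_M:=(1\otimes\pi_M)\circ\zeta_{C_\lambda M}\circ(1\otimes\iota_M).
\]
Then $\eta_X=\beta\circ\gamma_X$, and $\eta_M=0$ if $C_\lambda M=0$.

It remains to check that $\eta\in\cA(T)$. For $z$ in the center of $U(\fg_0)$, replace $C_\lambda$ by $\Res$ in the definitions of $\iota$, $\pi$ and $\eta$, and precompose $\zeta_{\Res M}$ with $1\otimes\Coind(z)$. The resulting endomorphism $\eta^z$ is global. Given $M\in\cO$, we can choose $z$ to act on $M$ as the projection onto $C_\lambda M$. Then $\eta^z_M=\eta_M$.
\end{proof}

\begin{thm}\label{thm:bounded}
For each proper pair $(\lambda,\mu)$ there is an indecomposable projective functor $\theta_{\lambda,\mu}$, unique up to isomorphism, which vanishes below $\deg\lambda$ and satisfies
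\[
\theta_{\lambda,\mu}M(\lambda)\cong P(\mu).
\]
These functors are tensorial, bounded and pairwise nonisomorphic. Every bounded indecomposable projective functor is isomorphic to one of them.
\end{thm}

\begin{proof}
Let $\lambda$ be dominant, let $F$ vanish below $\deg\lambda$, and let $F_1$ be any projective functor. Realize both as summands of one functor $T\otimes-$. Lemma~\ref{lem:transfer}(2), with $\gamma$ the projection onto $F$, shows that the evaluation map
\begin{equation}\label{eq:ev}
\Hom(F,F_1)\to\Hom(FX_\lambda,F_1X_\lambda)
\end{equation}
is surjective. Suppose that $F$ is indecomposable. Then $\End(FX_\lambda)$ is a quotient of a local algebra, so $FM(\lambda)\cong FX_\lambda$ is zero or an indecomposable projective module.

We first prove uniqueness. Suppose that $F$ and $F_1$ both have the stated properties. By (\ref{eq:ev}) there are transformations $F\to F_1\to F$ whose composition is the identity on $FX_\lambda\ne0$. This composition is invertible, since $\End(F)$ is local. Hence $F$ is a summand of $F_1$, and $F\cong F_1$.

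For existence, Lemma~\ref{lem:bottom}(1) and (BG3) allow us to form the functor
\[
G_{\lambda,\mu}:=\Ind\circ\,\vartheta_{\lambda,\mu^-}\circ C_\lambda.
\]
It is a summand of a functor (\ref{eq:indE}), so it is tensorial. It is bounded and vanishes below $\deg\lambda$. The module $G_{\lambda,\mu}X_\lambda\cong\Ind P^0(\mu^-)$ has $P(\mu)$ as a summand. By the first paragraph, some indecomposable summand $\theta_{\lambda,\mu}$ of $G_{\lambda,\mu}$ sends $M(\lambda)$ to $P(\mu)$.

The functor $\theta_{\lambda,\mu}$ determines the pair $(\lambda,\mu)$. Indeed, $\deg\lambda$ is the least degree of a weight $\kappa$ with $\theta_{\lambda,\mu}L(\kappa)\ne0$. By (\ref{eq:CX}) and Lemma~\ref{lem:transfer}(1), $\lambda$ is the only dominant weight of this degree whose Verma module is not annihilated.

Finally, let $F$ be bounded and indecomposable. Choose $\kappa$ of least degree with $FL(\kappa)\ne0$, and let $\lambda$ be the dominant weight in $W\cdot\kappa$. Since $M(\kappa)\subset M(\lambda)$, we have $FM(\lambda)\ne0$, and so $FM(\lambda)\cong P(\mu)$ for some $\mu$. There is then a nonzero map $M(\lambda)\to F^*L(\mu)$. If $L(\mu)$ is $s$-finite, it follows that $L(\lambda)$ is $s$-finite, whence $s\cdot\lambda\ne\lambda$. Thus $(\lambda,\mu)$ is proper, and $F\cong\theta_{\lambda,\mu}$.
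\end{proof}

The next lemma allows infinite sums, since $T\otimes-$ usually has infinitely many summands on a single block.

\begin{lem}\label{lem:indep}
Let $c_{\lambda,\mu}$ be integers which vanish unless $\theta_{\lambda,\mu}$ is a summand of $T\otimes-$. If $\sum c_{\lambda,\mu}\ch\theta_{\lambda,\mu}M(\kappa)=0$ for every dominant $\kappa$, then all $c_{\lambda,\mu}$ are zero.
\end{lem}

\begin{proof}
The sums are finite by Lemma~\ref{lem:KS}. Put $\ell(\lambda,\mu):=\deg\mu^-+mn-\deg\lambda$. Since $\theta_{\lambda,\mu}$ is a summand of $G_{\lambda,\mu}$, all its values lie in degrees at most $\deg\lambda+\ell(\lambda,\mu)$. It annihilates $M(\kappa)$ for dominant $\kappa\ne\lambda$ with $\deg\kappa\le\deg\lambda$. So for every dominant $\kappa\ne\lambda$, the module $\theta_{\lambda,\mu}M(\kappa)$ lies in degrees less than $\deg\kappa+\ell(\lambda,\mu)$. For $\kappa=\lambda$, its highest component has degree $\deg\kappa+\ell(\lambda,\mu)$ and is given by Lemma~\ref{lem:bottom}(2).

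Suppose that some $c_{\lambda,\mu}\ne0$. On such pairs $\ell$ is bounded above by the highest degree of $T$. Let $\ell_0$ be its maximum. Taking components of degree $\deg\kappa+\ell_0$, we obtain
\[
\sum_{\mu:\ \ell(\kappa,\mu)=\ell_0}c_{\kappa,\mu}\ch P^0(\mu^-)=0
\]
for every dominant $\kappa$. This is a contradiction, because $\mu\mapsto\mu^-$ is injective and the characters of the $P^0(\nu)$ are linearly independent.
\end{proof}

\begin{lem}\label{lem:separate}
Let $F$ and $F_1$ be nonisomorphic indecomposable summands of $T\otimes-$, with $F$ bounded. Then $S_F$ is simple over $\cA(T)$, and it is not isomorphic to $S_{F_1}$ over $\cA(T)$.
\end{lem}

\begin{proof}
Write $F=\im e\cong\theta_{\lambda,\mu}$. By Lemma~\ref{lem:transfer}(2), every element of the ideal $\cN(T)e\cN(T)$ agrees on $X_\lambda$ with an element of $\cA_\lambda(T)$. This ideal maps onto $\End_\CC(S_F)$. By Lemma~\ref{lem:KS}(3), so does $\cA_\lambda(T)$. This proves the first claim.

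Choose $\eta\in\cA_\lambda(T)$ which agrees with $e$ on $X_\lambda$. It is nonzero on $S_F$, so it suffices to show that it is zero on $S_{F_1}$. If $F_1X_\lambda\ne0$, then $\eta$ acts on $S_{F_1}$ as $e$ does, that is, by zero. If there is a module $M$ with $F_1M\ne0$ and $C_\lambda M=0$, then $\eta$ acts by zero because $\eta_M=0$.

When $F_1$ is unbounded, the second case holds for a suitable simple $M$. When $F_1\cong\theta_{\lambda_1,\mu_1}$, we may assume by symmetry that $\deg\lambda_1\le\deg\lambda$. Then the first case holds if $\lambda_1=\lambda$. Otherwise the second case holds for $M=X_{\lambda_1}$, by (\ref{eq:CX}).
\end{proof}

\section{Tensorial functors arising from $\gl(m-k|n-k)$}\label{sec:tensorial}

\subsection{Translation functors and the module $\bT_{m|n}$}

We recall some facts from \cite{B1,B2}. Let $\omega_i$, $i\in\ZZ$, be the basis of a free abelian group, and set
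\[
\wt(a|b):=\omega_{a_1}+\dots+\omega_{a_m}-\omega_{b_1}-\dots-\omega_{b_n}.
\]
Two weights have the same central character if and only if they have the same image under $\wt$. Thus $\cO=\bigoplus_\xi\cO_\xi$, with projections $\pr_\xi$. The translation functors $\mathsf F_i$ and $\mathsf E_i$ are defined on $\cO_\xi$ by
\[
\mathsf F_i=\pr_{\xi+\omega_{i+1}-\omega_i}(V\otimes-),\qquad \mathsf E_i=\pr_{\xi+\omega_i-\omega_{i+1}}(V^*\otimes-).
\]
We have $V\otimes-=\bigoplus_i\mathsf F_i$ and $V^*\otimes-=\bigoplus_i\mathsf E_i$. The class $[\mathsf F_iM(a|b)]$ is the sum of the Verma classes obtained by changing one entry $a_j=i$ to $i+1$, or one entry $b_j=i+1$ to $i$. Moreover, $[\mathsf E_i]=[\mathsf F_i]^t$.

Let $\bV$ and $\bV_*$ be the natural and conatural $\gl(\infty)$-modules, with dual bases $u_i$ and $u_i^*$. The map
\begin{equation}\label{eq:tensor}
[M(a|b)]\mapsto(-1)^{b_1+\dots+b_n}u_{a_1}\otimes\dots\otimes u_{a_m}\otimes u^*_{b_1}\otimes\dots\otimes u^*_{b_n}
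\end{equation}
identifies $\bT$ with $\bV^{\otimes m}\otimes\bV_*^{\otimes n}$, and the operators $[\mathsf E_i],[\mathsf F_i]$ with the Chevalley generators.

A \emph{word} is a functor $\mathsf w=\mathsf G_1\cdots\mathsf G_l\pr_\xi$, where $l\ge0$ and each letter $\mathsf G_j$ is some $\mathsf E_i$ or $\mathsf F_i$. Words are tensorial. For a mixed tensor module $T$, the functor $T\otimes-$ is a direct sum of words. So by Lemma~\ref{lem:KS} every indecomposable tensorial functor is a summand of a word.

A \emph{window} for $\mathsf w$ is a nonempty finite interval $J\subset\ZZ$ which contains the support of $\xi$, and contains $i$ and $i+1$ for each letter $\mathsf E_i$ or $\mathsf F_i$ of $\mathsf w$. The operator $[\mathsf w]$ leaves entries outside $J$ unchanged.

\subsection{The reduction $\R$}

In this section, we assume that $m,n\ge1$. Let $E_{ij}$ be the matrix units of $\fg$, and let $\fg'\cong\gl(m-1|n-1)$ be spanned by those with $i,j\notin\{1,m+1\}$. A prime will indicate an object attached to $\fg'$. In particular, for a mixed tensor module $T$ and a word $\mathsf w$, we denote by $T'$ and $\mathsf w'$ the same expressions for $\fg'$. Put
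\[
x=E_{m+1,1}\in\fg_{-1},\qquad h=[x,E_{1,m+1}]=E_{11}+E_{m+1,m+1}.
\]
The Duflo--Serganova functor $\DS M:=\ker_Mx/xM$ is a symmetric monoidal functor from $\fg$-supermodules to $\fg'$-supermodules \cite{DS}. We have $\DS V=V'$, and hence $\DS T=T'$ and $\DS\fg=\fg'$.

For $M\in\cO$, let $M^h$ be the kernel of $h$. Its $\fh'$-weight spaces are finite dimensional, because $M$ has finitely many degrees. Let $\sigma(M)$ be the supercharacter of $M^h$ with respect to $\fh'$. It depends only on $\ch M$, and it does so additively. Since $x$ has no cohomology on the other eigenspaces of $h$, we have
\begin{equation}\label{eq:sigma}
\sigma(M)=\sch\DS M.
\end{equation}

Let $\fq\subset\fg$ be the sum of the eigenspaces of $\operatorname{ad}h$ with eigenvalues $0$ and $1$, and let $\fu$ be the eigenspace with eigenvalue $-1$. The parabolic subalgebra $\fq$ has Levi factor $\gl(1|1)\oplus\fg'$ and contains the Borel subalgebra of $\fg_0$. For $c\in\ZZ$, let $\CC_c$ be the one-dimensional $\gl(1|1)$-module of weight $c(\varepsilon_1-\delta_1)$ and parity $c$. We obtain exact functors
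\[
I_c:\cO'\to\cO,\qquad I_cY:=U(\fg)\otimes_{U(\fq)}(\CC_c\boxtimes Y).
\]
For fixed $Y$, the degrees of $I_cY$ stay within a bounded distance of $c$. Since $(I_cY)^h=\CC_c\boxtimes Y$, we have $\DS\circ I_0\cong\mathrm{Id}$.

For a Verma module $M'=M'(a|b)$ in $\cO'$, we have
\begin{equation}\label{eq:string}
[I_cM']+[I_{c-1}M']=[M(c,a|c,b)].
\end{equation}
Indeed, the odd weights of $\fu$ are $\delta_j-\varepsilon_1$ and $\varepsilon_i-\delta_1$ for $i,j\ge2$. So if $M'$ has highest weight $\lambda'$, the left side has the character of the Verma module with highest weight
\[
c(\varepsilon_1-\delta_1)+\lambda'+\sum_{i=2}^m(\varepsilon_i-\delta_1),
\]
and the entries of this weight are $(c,a|c,b)$.

\begin{defn}
The \emph{reduction} of a tensorial functor $F$ is $\R F:=\DS\circ F\circ I_0$.
\end{defn}

For a mixed tensor module $T$, we have $\DS(T\otimes I_0Y)\cong T'\otimes Y$ naturally in $Y$. Hence there is a continuous algebra homomorphism
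\[
r:\cN(T)\to\cN(T'),\qquad r(\eta)_Y:=\DS(\eta_{I_0Y}).
\]
If $F=\im e$, then $\R F\cong\im r(e)$. In particular, $\R F$ is a tensorial functor on $\cO'$.

\begin{lem}\label{lem:reduction}
Let $T$ be a mixed tensor module, and let $F$ be a summand of $T\otimes-$.
\begin{enumerate}
\item For each global endomorphism $\eta$ of $T\otimes-$ there is a global endomorphism $\eta'$ of $T'\otimes-$ with $\DS(\eta_M)=\eta'_{\DS M}$ for all $M$. In particular, $r(\eta)=\eta'$. Every global endomorphism of $T'\otimes-$ arises in this way.
\item For every Verma module $M'\in\cO'$ and every $c\in\ZZ$,
\[
\sch(\R F)M'=(-1)^c\sigma(FI_cM').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By symmetrization, the map from the tensor algebra of $\fg$ onto $U(\fg)$ splits as a map of $\fg$-modules. So the global endomorphisms are spanned by the compositions
\[
T\otimes M\xrightarrow{\ t\otimes1\ }T\otimes\fg^{\otimes j}\otimes M\longrightarrow T\otimes M,
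\]
where $t\in\Hom_\fg(T,T\otimes\fg^{\otimes j})$ and the second map is the iterated action. The functor $\DS$ turns this composition into the corresponding one for $\DS(t)$ and $\DS M$.

By the first fundamental theorem of invariant theory for $\fg'$ \cite{S,BR,CW}, homomorphisms between tensor products of copies of $V'$ and $(V')^*$ are spanned by maps built from evaluations, coevaluations and permutations of factors. Each of these is the image under $\DS$ of the same map for $V$. As $\fg\cong V\otimes V^*$, the map $t\mapsto\DS(t)$ is surjective.

(2) Verma modules are free over $\CC[x]/(x^2)$. So $\DS(T\otimes M(\lambda))=0$, and $\sigma(FM(\lambda))=0$ for all $\lambda$. By (\ref{eq:string}), the right side is independent of $c$. For $c=0$ the claim is (\ref{eq:sigma}).
\end{proof}

Because of the parity condition, the supercharacter of a module in $\cO'$ determines its character.

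\begin{lem}\label{lem:window}
Let $\mathsf w$ be a word with window $J$.
\begin{enumerate}
\item We have $[\R\mathsf w]=[\mathsf w']$.
\item If $F$ is a summand of $\mathsf w$ and $\R F=0$, then $FM(\kappa)=0$ whenever $\kappa$ has an entry outside $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $J=[p,q]$. For a Verma module $M'\in\cO'$ and $t\in\ZZ$, set
\[
D_t:=\ch\mathsf wI_tM'-\ch I_t\mathsf w'M'.
\]
If $t\notin J$, then $[\mathsf w]$ acts on $[M(t,a|t,b)]$ by fixing the two displayed entries $t$ and acting on $(a|b)$ as $[\mathsf w']$. So (\ref{eq:string}) gives $D_t+D_{t-1}=0$ for $t\notin J$. The degrees occurring in $D_t$ stay within a bounded distance of $t$. Letting $t\to\pm\infty$, we conclude that
\begin{equation}\label{eq:far}
\ch\mathsf wI_tM'=\ch I_t\mathsf w'M'\qquad\text{if }t<p\text{ or }t\ge q.
\end{equation}
Applying $\sigma$ and Lemma~\ref{lem:reduction}(2) proves (1).

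For (2), suppose that $FM(\kappa)\ne0$ and that $\kappa$ has an entry $c\notin J$. Then $\wt\kappa$ is supported in $J$, so $c$ occurs on both sides of the bar. By Lemma~\ref{lem:matrix}(2), we may assume that $\kappa=(c,a|c,b)$. Put $M'=M'(a|b)$. By (\ref{eq:string}), the module $Y:=FI_tM'$ is nonzero for some $t\in\{c-1,c\}$, and (\ref{eq:far}) holds for this $t$.

The module $Y$ is a summand of $Z:=\mathsf wI_tM'$, which is a summand of a module $T\otimes I_tM'$. The latter is free over $U(\fu)$, and the eigenvalues of $h$ on it are bounded above. Hence $Y$ and $Z$ are also free over $U(\fu)$, on weight vectors. Dividing (\ref{eq:far}) by $\ch U(\fu)$, we obtain
\[
\ch(Z/\fu Z)=\ch(\CC_t\boxtimes\mathsf w'M').
\]
Thus $h$ acts by zero on the nonzero summand $Y/\fu Y$ of $Z/\fu Z$, and so $Y^h\cong Y/\fu Y$. All weights of $Y^h$ have $\delta_1$-coordinate $-t$. The parity of a weight vector in $Y^h$ is therefore determined by its $\fh'$-weight, and $\sigma(Y)\ne0$. By Lemma~\ref{lem:reduction}(2), $\R F\ne0$.
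\end{proof}

\begin{cor}\label{cor:dichotomy}
An indecomposable tensorial functor $F$ is bounded if and only if $\R F=0$. In that case $[F]$ has finitely many nonzero coefficients.
\end{cor}

\begin{proof}
If $F$ is bounded and $M'$ is a Verma module, then $FI_cM'=0$ for large $|c|$. By Lemma~\ref{lem:reduction}(2), $\R F$ annihilates all Verma modules, so it is zero. Conversely, if $\R F=0$, then Lemma~\ref{lem:window}(2) shows that $F$ annihilates all but finitely many Verma modules.
\end{proof}

If $mn=0$, then each $\cO_\xi$ contains finitely many Verma modules. So every indecomposable tensorial functor is bounded, and its matrix has finitely many nonzero coefficients. This is the base case of the inductions below.

\subsection{The classification of tensorial functors}

\begin{prop}\label{prop:bijection}
Let $m,n\ge0$.
\begin{enumerate}
\item For every mixed tensor module $T$, the simple $\cN(T)$-modules remain simple and pairwise nonisomorphic over $\cA(T)$.
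\item If $m,n\ge1$, then $\R$ induces a bijection from the isomorphism classes of unbounded indecomposable tensorial functors on $\cO_{m|n}$ to those of all indecomposable tensorial functors on $\cO_{m-1|n-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\min(m,n)$. If $mn=0$, then (1) follows from Lemma~\ref{lem:separate}.

Let $m,n\ge1$. By Lemma~\ref{lem:reduction}(1), $r(\cA(T))$ contains a dense subalgebra of $\cA(T')$. By the induction hypothesis, the pullbacks $r^*S'$ of the simple $\cN(T')$-modules $S'$ are therefore simple and pairwise nonisomorphic over $\cA(T)$. They are then also simple and pairwise nonisomorphic over $\cN(T)$.

Let $F=\im e$ be an indecomposable summand of $T\otimes-$. The rank of $r(e)$ on $S'$ is the rank of $e$ on $r^*S'$. It is $1$ if $r^*S'\cong S_F$, and $0$ otherwise. By Lemma~\ref{lem:KS}, $\R F$ is nonzero exactly when $S_F$ is one of the modules $r^*S'$, and then $\R F$ is the indecomposable functor corresponding to $S'$. By Corollary~\ref{cor:dichotomy}, the modules $r^*S'$ are thus exactly the modules $S_F$ with $F$ unbounded. Together with Lemma~\ref{lem:separate}, this proves (1).

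We have also shown that $\R$ is a bijection from the unbounded indecomposable summands of $T\otimes-$ to the indecomposable summands of $T'\otimes-$, up to isomorphism. Every mixed tensor module for $\fg'$ has the form $T'$, and any two tensorial functors are summands of a common $T\otimes-$. This proves (2).
\end{proof}

Let $0\le k\le\min(m,n)$, and let $(\lambda,\mu)$ be a proper pair for $\gl(m-k|n-k)$. We define a functor $\theta^k_{\lambda,\mu}$ on $\cO_{m|n}$ recursively. For $k=0$ it is $\theta_{\lambda,\mu}$. For $k>0$ it is the unique indecomposable tensorial functor with
\[
\R\theta^k_{\lambda,\mu}\cong\theta^{k-1}_{\lambda,\mu}.
\]

\begin{thm}\label{thm:main}
Let $m,n\ge0$.
\begin{enumerate}
\item The functors $\theta^k_{\lambda,\mu}$, where $0\le k\le\min(m,n)$ and $(\lambda,\mu)$ is a proper pair for $\gl(m-k|n-k)$, form a complete list of pairwise nonisomorphic indecomposable tensorial functors on $\cO_{m|n}$. Every tensorial functor is a direct sum of these, with unique finite multiplicities.
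\item Two tensorial functors $F$ and $F_1$ are isomorphic if and only if
\[
\ch FM(\kappa)=\ch F_1M(\kappa)\qquad\text{for all dominant }\kappa.
\]
In particular, the matrices $[\theta^k_{\lambda,\mu}]$ are linearly independent.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows by induction from Lemma~\ref{lem:KS}, Theorem~\ref{thm:bounded} and Proposition~\ref{prop:bijection}.

We prove (2) by induction on $\min(m,n)$. Assume the equality of characters. By Lemma~\ref{lem:matrix}(3), $\ch FM=\ch F_1M$ for all $M\in\cO$. If $m,n\ge1$, then Lemma~\ref{lem:reduction}(2) and the induction hypothesis give $\R F\cong\R F_1$. For $k>0$, the multiplicity of $\theta^k_{\lambda,\mu}$ in $F$ equals that of $\theta^{k-1}_{\lambda,\mu}$ in $\R F$. So $F$ and $F_1$ have the same unbounded summands, with the same multiplicities. If $mn=0$, there are no such summands. In either case Lemma~\ref{lem:indep} applies to the differences of the multiplicities of the bounded summands, and shows that they vanish.

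The matrices have integer coefficients, so it suffices to check linear independence over $\ZZ$. This follows by separating the positive and negative terms of a relation.
\end{proof}

\begin{example}
For $\gl(1|1)$ every pair is proper. The functor $P(\mu)\otimes_\CC\Hom(P(\lambda),-)$ is an indecomposable summand of $G_{\lambda,\mu}$ and sends $M(\lambda)$ to $P(\mu)$, so it is $\theta^0_{\lambda,\mu}$. Since $\gl(0|0)$ has only one weight, there is exactly one further indecomposable tensorial functor. It is the projection onto the principal block.
\end{example}

\begin{rem}\label{rem:wild}
Theorem~\ref{thm:main} cannot be extended to all projective functors when $mn>0$. A finite-dimensional module $T$ is the value of $T\otimes-$ on the trivial module. So a nonsemisimple $T$ and the direct sum of its composition factors give nonisomorphic functors with the same matrix. For the same reason, a classification of all projective functors would contain a classification of all finite-dimensional modules in $\cO$, which is a wild problem for $m,n\ge2$, see \cite{Ge}.
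\end{rem}

\subsection{Compatibility with the Duflo--Serganova functor}

The reduction was defined using only the modules $I_0Y$. We now show that it controls the Duflo--Serganova functor on all of $\cO$. By \cite[Section 4.4]{HPS}, the functor $\DS$ sends $\cO$ to $\cO'\oplus\Pi\cO'$. We extend tensorial functors to the latter category by letting them commute with $\Pi$.

\begin{thm}\label{thm:DS}
Let $m,n\ge1$. For every tensorial functor $F$ there is an isomorphism $\DS\circ F\cong\R F\circ\DS$ of functors on $\cO$. In particular, $\DS\circ\theta^0_{\lambda,\mu}=0$, and
\[
\DS\circ\theta^k_{\lambda,\mu}\cong\theta^{k-1}_{\lambda,\mu}\circ\DS\qquad(k>0).
\]
Moreover, $\R(F\circ F_1)\cong\R F\circ\R F_1$ for all tensorial $F$ and $F_1$.
\end{thm}

\begin{proof}
We may assume that $F$ is an indecomposable summand of $T\otimes-$, with $T$ a mixed tensor module. The algebra $\cA(T)$ is pseudocompact, so its identity is the sum of a summable family of orthogonal primitive idempotents $f_i\in\cA(T)$. Each $f_i$ has rank one on a single simple $\cA(T)$-module and annihilates the others. By Proposition~\ref{prop:bijection}(1) and Lemma~\ref{lem:KS}, each $\im f_i$ is indecomposable. Thus we may assume that $F=\im f$ for an idempotent $f\in\cA(T)$.

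Let $M\in\cO$, and write $\DS M=Y_0\oplus\Pi Y_1$ with $Y_0,Y_1\in\cO'$. Choose a global endomorphism $\eta$ which agrees with $f$ on $M\oplus I_0Y_0\oplus I_0Y_1$. By Lemma~\ref{lem:reduction}(1),
\[
\DS(f_M)=\DS(\eta_M)=r(\eta)_{\DS M}=r(f)_{\DS M}.
\]
Hence the natural isomorphism $\DS(T\otimes M)\cong T'\otimes\DS M$ restricts to $\DS(FM)\cong(\R F)(\DS M)$. For the last assertion, precompose this isomorphism with $F_1\circ I_0$.
\end{proof}

\subsection{The Grothendieck ring}

Let $\bS_{m|n}\subset\End_\CC(\bT_{m|n})$ be the span of the matrices of all words. Under (\ref{eq:tensor}), it is the image of the idempotented enveloping algebra of $\gl(\infty)$ acting on $\bV^{\otimes m}\otimes\bV_*^{\otimes n}$.

\begin{thm}\label{thm:ring}
Every word is a finite direct sum of indecomposable functors, and the matrices $[\theta^k_{\lambda,\mu}]$ form a basis of $\bS_{m|n}$. The structure constants of $\bS_{m|n}$ in this basis are nonnegative integers.
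\end{thm}

\begin{proof}
We use induction on $\min(m,n)$. When $mn=0$, the steps involving $\R$ are omitted.

By Lemma~\ref{lem:window}(1) and Theorem~\ref{thm:main}(2), we have $\R\mathsf w\cong\mathsf w'$ for every word $\mathsf w$. By induction, a decomposition of $\mathsf w$ into indecomposables has finitely many unbounded terms. Each bounded term is nonzero on one of the finitely many Verma modules with all entries in a fixed window, by Lemma~\ref{lem:window}(2). So there are finitely many bounded terms as well. This proves the first claim.

Let $\widetilde{\bS}_{m|n}$ be the span of all $[\theta^k_{\lambda,\mu}]$. We have just seen that it contains $\bS_{m|n}$. By Theorem~\ref{thm:main}, $\R$ induces a linear map $\widetilde{\bS}_{m|n}\to\widetilde{\bS}_{m-1|n-1}$ whose kernel is spanned by the $[\theta^0_{\lambda,\mu}]$. This map sends $\bS_{m|n}$ onto $\bS_{m-1|n-1}$, which equals $\widetilde{\bS}_{m-1|n-1}$ by induction. It therefore suffices to show that $B:=[\theta^0_{\lambda,\mu}]$ lies in $\bS_{m|n}$.

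The operator $B$ commutes with $W$ and has finitely many nonzero coefficients. Hence $B^t$ is also the matrix of a bounded functor. If $m,n\ge1$, then (\ref{eq:string}) gives
\[
\sum_{c=1-l}^{l}(-1)^c[M(c,a|c,b)]=(-1)^l\bigl([I_lM'(a|b)]-[I_{-l}M'(a|b)]\bigr).
\]
A bounded functor annihilates both modules on the right when $l$ is large. Thus $B$ and $B^t$ annihilate the left side for all large $l$, and $B\in\bS_{m|n}$ by Lemma~\ref{lem:tech} below.

Finally, a composition of two indecomposable tensorial functors is a summand of a word. So it is a finite direct sum of indecomposable tensorial functors, which proves the last claim.
\end{proof}

\section{Appendix}

Here we prove the statement about mixed tensors which was used in the proof of Theorem~\ref{thm:ring}.

\begin{lem}\label{lem:tech}
Let $B$ be an operator on $\bT_{m|n}$ which commutes with $W$ and has finitely many nonzero coefficients. If $m,n\ge1$, assume also that for each weight $(a|b)$ of $\fg'$, both $B$ and $B^t$ annihilate
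\[
\sum_{c=1-l}^{l}(-1)^c[M(c,a|c,b)]
\]
for all large $l$. Then $B\in\bS_{m|n}$.
\end{lem}

\begin{proof}
Choose a finite interval $J$ with $|J|\ge m+n$ which contains the entries of all weights indexing a nonzero row or column of $B$. Let $\bT_J$ be the span of the Verma classes with all entries in $J$. By (\ref{eq:tensor}), it is a mixed tensor space for the finite-dimensional Lie algebra $\gl(J)$.

Let $\mathbf Q_J\subset\bT_J$ be spanned by the $W$-translates of the vectors
\[
\sum_{c\in J}(-1)^c[M(c,a|c,b)],
\]
where $(a|b)$ has all entries in $J$. If $mn=0$, put $\mathbf Q_J=0$. Then $\mathbf Q_J$ is the sum of the images of all coevaluation maps. Its orthogonal complement $\bP_J$ is the space of traceless tensors, and $\bT_J=\bP_J\oplus\mathbf Q_J$. By assumption, $B$ annihilates $\mathbf Q_J$ and has image in $\bP_J$. So $B$ is a $W$-endomorphism of $\bP_J$, extended by zero.

Schur--Weyl duality for traceless tensors \cite{K} gives a decomposition of $\gl(J)\times W$-modules
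\[
\bP_J\cong\bigoplus_{Y}V_Y\otimes Y,
\]
where $Y$ runs over the simple $W$-modules and the $V_Y$ are pairwise nonisomorphic simple $\gl(J)$-modules. Let $\xi=\wt\kappa$ for a weight $\kappa$ with $m+n$ distinct entries in $J$. The weight $\xi$ does not occur in $\mathbf Q_J$, and the $\xi$-weight space of $\bT_J$ is the regular representation of $W$. So $\xi$ is a weight of every $V_Y$.

The image of $U(\gl(J))$ in $\End_\CC(\bT_J)$ is a semisimple algebra. By the previous paragraph, its ideal generated by the projection onto the $\xi$-weight space is
\[
\bigoplus_Y\End_\CC(V_Y)=\End_W(\bP_J).
\]
Hence $B$ agrees on $\bT_J$ with a linear combination of operators $[\mathsf w_1\pr_\xi\mathsf w_2]$, where the words $\mathsf w_1,\mathsf w_2$ have window $J$. These operators annihilate every Verma class with an entry outside $J$, since $[\mathsf w_2]$ preserves that entry and all Verma classes of weight $\xi$ have their entries in $J$. The operator $B$ annihilates these classes as well. So the equality holds on all of $\bT_{m|n}$.
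\end{proof}

\end{document}
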